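\documentclass{amsart}
\usepackage{amssymb, a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[CMC surfaces in $\mathbb H^3$ via two linear equations]
{Constant mean curvature surfaces in hyperbolic 3-space via two linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dorfmeister, Inoguchi and Kobayashi proved a generalized Weierstrass type
representation for surfaces of constant mean curvature $0\leq H<1$ and $H>1$
in hyperbolic $3$-space. We give a short proof of their theorem which quotes
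no loop group decomposition and no form of the Oka--Grauert principle. A global
holomorphic potential of a given surface is obtained from a linear
$\bar\partial$-equation, which we solve by an explicit power series, entire in
the loop parameter. The surface of a given potential is obtained from a linear
Toeplitz equation, whose solution also yields the Iwasawa decomposition with
its two open cells.
\end{abstract}
\maketitle

\section*{Introduction}
The method of J.~Dorfmeister, F.~Pedit and H.~Wu \cite{DPW} parametrizes
harmonic maps of a simply connected plane domain into a compact symmetric space
by holomorphic $1$-forms depending on a loop parameter $\lambda$, called
\textit{potentials}. Through the Gauss map it gives a \textit{generalized
Weierstrass type representation} for surfaces of constant mean curvature (CMC)
in Euclidean $3$-space.

In hyperbolic $3$-space $\mathbb H^3$, the case $H=1$ is covered by
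R.~Bryant's formula \cite{Br}, and the case $H>1$ leads to the same loop group
as Euclidean CMC surfaces. The range $0\leq H<1$, whose minimal surfaces of
finite type were studied by M.~Babich and A.~Bobenko \cite{BaBo}, belongs to a
different real form \cite{Ko}. The representation in this range is the main
result of J.~Dorfmeister, J.~Inoguchi and S.-P.~Kobayashi \cite{DIK}. It
consists of three assertions, which we number as in the arXiv version of that
paper.
\begin{enumerate}
\item[(A)] Every CMC immersion of a simply connected domain $\D\subset\C$ has
a potential $\eta$ such that $\lambda\eta$ is holomorphic on all of
$\D\times\C$. It also has a meromorphic normalized potential
(Propositions 8.1, 8.2 and Corollary 8.1).
\item[(B)] The loop group has an Iwasawa decomposition with two open cells,
whose union is dense (Theorem 9.3).
\item[(C)] On either cell, the Iwasawa decomposition and the Sym formula turn
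any potential into a CMC immersion (Theorem 9.5).
\end{enumerate}
We prove all three, together with their counterparts for $H>1$.

The depth of the theorem lies in (A) and (B). In \cite{DIK}, (A) is deduced
from the real analyticity of CMC surfaces and L.~Bungart's extension
\cite{Bu} of Grauert's theorem to Banach Lie groups. Assertion (B) is deduced
from the Birkhoff decomposition \cite{PS}, a decomposition of the double loop
group \cite{DW} and the determinant bundle over an infinite dimensional
Grassmannian. The shortest later treatment that we know is due to A.~Bobenko,
S.~Heller and N.~Schmitt \cite[Section 1]{BHS}. It proves (C) for frames
which have an Iwasawa factorization and computes this factorization from the
Birkhoff decomposition, but it does not prove (A) or (B). The recent
representation of M.~Toda, E.~G\"uler and M.~Atampalage \cite{TGA} is of
another kind, since its data must satisfy a flatness equation.

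In this article each of (A) and (B) is reduced to one linear equation. For
(A), the usual $\bar\partial$-problem $G_{\bar z}=\lambda GN$ asks for an
\textit{invertible} solution. We solve instead
\[
X_{\bar z}=\lambda\,(N_z+[X,N])
\]
for $X=G^{-1}G_z$, where there is no such constraint, by a power series in
$\lambda$. The key point is to compute the $k$-th coefficient with a Cauchy
kernel adapted to the weight $e^{k\varphi}$, for one fixed convex function
$\varphi$. Raising $k$ by one absorbs the growth of $N$ at the boundary of
$\D$ and gains a factor $\sqrt{\pi/k}$. The series therefore converges on
$\D\times\C$ at once, with no covering, gluing or approximation. For (B) we
use the equation $\Pi(g^\dagger gY)=I$, where $\Pi$ discards the negative
powers of $\lambda$. Both Iwasawa factors of $g$ are explicit in $Y$, and the
cell is given by the sign of the constant term of $Y$. Density follows from a
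product of three triangular matrices.

Apart from linear differential equations and Gauss--Codazzi theory, we quote
only the Riemann mapping theorem, interior regularity for the Laplacian, and
the Fredholm alternative with its analytic version.

Several ingredients are borrowed. Trivializing a $\bar\partial$-operator by
completing it to a flat connection is an idea rooted in M.~Atiyah's work
\cite{At}; A.~Wassermann \cite{Wa} uses it for vector bundles on a disk, with
polynomial approximation to reach the boundary. The weighted kernel is the
one-variable case of the kernels of B.~Berndtsson and M.~Andersson \cite{BA}.
The link between Toeplitz operators and factorization is classical \cite{GK},
and Toeplitz operators are used for Euclidean CMC surfaces in \cite{FT}.
Passing from $g$ to $g^\dagger g$ is standard \cite{BD, DIK, BHS}, and the
computations for the Sym formula and for (C) are the usual ones
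\cite{Bo, DPW, DIK, BHS}. What we have not found elsewhere is the series with
increasing weights, and the resulting proof of the whole theorem.

Section \ref{sc:frames} fixes the notation and treats extended frames.
Holomorphic potentials are constructed in section \ref{sc:potentials}, and the
Iwasawa decomposition is proved in section \ref{sc:Iwasawa}. The
representation itself is Theorem \ref{thm:main} in section \ref{sc:DPW}. The
last section works out an example in which both cells occur.

\section{Surfaces in $\mathbb H^3$ and extended frames}\label{sc:frames}
\subsection{}
Throughout, $\D\subset\C$ is a simply connected domain with base point $z_*$.
We write $I$ for the identity matrix, $E_{12},E_{21}$ for the off-diagonal
matrix units, $e_1=\diag(1,-1)$, and $|\cdot|$ for the operator norm. Equip
the $2\times2$ matrices with the complex bilinear form
$\langle x,x\rangle=-\det x$. The Hermitian matrices form Minkowski $4$-space,
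and
\[
\mathbb H^3=\{x=x^*\mid \det x=1,\ \operatorname{tr}x>0\}.
\]
The group $\mathrm{SL}_2\C$ acts isometrically by $x\mapsto gxg^*$.

A smooth conformal immersion $f:\D\to\mathbb H^3$ with unit normal $n$ has a
metric $e^u\dd z\dd\bar z$, and its mean curvature $H$ and Hopf differential
$Q\,\dd z^2$ are characterized by
\begin{equation}\label{eq:Weingarten}
n_z=-Hf_z-2Qe^{-u}f_{\bar z}.
\end{equation}
The data $(u,Q,H)$ determine $f$ up to an isometry of $\mathbb H^3$. For
constant $H$ the Gauss--Codazzi equations are
\begin{equation}\label{eq:GC}
\Gamma:=u_{z\bar z}+\tfrac12(H^2-1)e^u-2|Q|^2e^{-u}=0,\qquad Q_{\bar z}=0.
\end{equation}
We fix a constant $H\geq0$, $H\neq1$, and define $q\geq 0$, $\epsilon$ and
$\kappa$ by
\[
H=\tanh q,\ \ \epsilon=-1,\ \ \kappa=i\quad\text{if } H<1;\qquad
H=\coth q,\ \ \epsilon=1,\ \ \kappa=1\quad\text{if } H>1.
\]
Then $m:=e^q-\epsilon e^{-q}$ is positive, and
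\begin{equation}\label{eq:m}
\tfrac12(H+1)=e^q/m,\qquad \tfrac12(H-1)=\epsilon e^{-q}/m.
\end{equation}

\subsection{}
A matrix function of $\lambda$ is \textit{twisted} if
$g(-\lambda)=e_1g(\lambda)e_1$. This means that its even coefficients are
diagonal and its odd coefficients are off-diagonal. Let $\W$ be the Banach
algebra of twisted loops $g=\sum_{k\in\mathbb Z}g_k\lambda^k$ on $S^1$ with
$\|g\|=\sum|g_k|<\infty$. The subspaces $\W_{\geq j}$ and $\W_{\leq j}$
consist of the loops involving only powers $k\geq j$ and $k\leq j$,
respectively. Put
\begin{gather*}
\Lambda=\{g\in\W\mid\det g=1\},\qquad
\Lambda^-_*=\Lambda\cap(I+\W_{\leq-1}),\qquad
\Lambda^+=\Lambda\cap\W_{\geq0},\\
\Lambda^+_{>0}=\{B\in\Lambda^+\mid B_0=\diag(\rho,\rho^{-1}),\ \rho>0\}.
\end{gather*}
These are groups, because the inverse of a matrix of determinant one is its
adjugate. The formula
\[
g^\dagger(\lambda)=R\,g(\kappa/\bar\lambda)^*R^{-1},\qquad
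R=\diag(\kappa^{-1/2},\kappa^{1/2}),
\]
defines a conjugate linear isometry of $\W$ with
$(gh)^\dagger=h^\dagger g^\dagger$ and
$g^{\dagger\dagger}(\lambda)=R^2g(\kappa^2\lambda)R^{-2}=g(\lambda)$. It
preserves $\Lambda$, exchanges $\W_{\geq j}$ with $\W_{\leq-j}$, and satisfies
\begin{equation}\label{eq:dagger}
\begin{pmatrix}p&\lambda^{-1}a\\ \lambda^{-1}b&p'\end{pmatrix}^{\!\dagger}
=\begin{pmatrix}\bar p&\lambda\bar b\\ \epsilon\lambda\bar a&\bar p'\end{pmatrix}
\qquad(a,b,p,p'\in\C).
\end{equation}
The group $\Lambda_\tau=\{g\in\Lambda\mid g^\dagger g=I\}$ is the real form of
\cite{DIK} belonging to $\tau_4$ if $H<1$ and to $\tau_3$ if $H>1$. The groups
above are Banach Lie groups embedded in $\W$, with exponential charts.

For $H<1$ the loop $\omega_0=\lambda^{-1}E_{12}-\lambda E_{21}\in\Lambda$
satisfies $\omega_0^\dagger=\omega_0$ and $\omega_0^2=-I$. Hence
\begin{equation}\label{eq:cosets}
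\{F\in\Lambda\mid F^\dagger F=-I\}=\Lambda_\tau\,\omega_0.
\end{equation}

We shall often integrate a smooth, flat, twisted $\mathfrak{sl}_2\C$-valued
$1$-form $\alpha$ on $\D$ which is holomorphic in $\lambda\in\C$ or in
$\lambda\in\C^\times$. The solution of $\dd F=F\alpha$, $F(z_*)=I$, is then
smooth, holomorphic in $\lambda$, of determinant one and, by uniqueness,
twisted. By Cauchy's estimates it is a smooth map $\D\to\Lambda$, holomorphic
if $\alpha$ is a holomorphic $1$-form.

\subsection{}
For a real function $u$ and a complex function $Q$ put
\begin{equation}\label{eq:Lax}
U=\begin{pmatrix}u_z/4&\lambda^{-1}e^{u/2}/m\\
-\lambda^{-1}Qe^{-u/2}&-u_z/4\end{pmatrix},\qquad
V=-U^\dagger=\begin{pmatrix}-u_{\bar z}/4&\lambda\bar Qe^{-u/2}\\
-\epsilon\lambda e^{u/2}/m&u_{\bar z}/4\end{pmatrix}.
\end{equation}
Up to a constant diagonal unitary gauge, these are the Lax pairs of
\cite[Sections 5 and 6]{DIK}.

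\begin{definition}{\rm
An \textit{extended frame} with data $(u,Q)$ is a smooth map $F$ from an open
subset of $\D$ to $\Lambda$ such that $F^\dagger F=\pm I$ and
$F^{-1}\dd F=U\dd z+V\dd\bar z$. We require that $F$ extend holomorphically to
$0<|\lambda|<1$ and satisfy the same differential equation there.}
\end{definition}

\begin{proposition}[Sym formula]\label{prop:Sym}
Let $F$ be an extended frame with data $(u,Q)$, and let
$\lambda=e^{-q/2}\theta$ with $|\theta|=1$. Then
\begin{equation}\label{eq:Sym}
f_\lambda=F\,\diag(e^{-q/2},e^{q/2})\,F^*
\end{equation}
is a conformal immersion into $\mathbb H^3$ with data $(u,\theta^{-2}Q,H)$.

Conversely, every conformal immersion $f:\D\to\mathbb H^3$ of constant mean
curvature $H$ is congruent to $f_{e^{-q/2}}$ for an extended frame
$F:\D\to\Lambda_\tau$ which is holomorphic in $\lambda\in\C^\times$ and has
$F(z_*)=I$.
\end{proposition}
{\bf Proof}.
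Put $\Psi=F\diag(e^{-q/4},e^{q/4})$, so that $f_\lambda=\Psi\Psi^*$, and put
$n=\Psi e_1\Psi^*$. By \eqref{eq:m}, the matrices $\hat U=\Psi^{-1}\Psi_z$ and
$\hat V=\Psi^{-1}\Psi_{\bar z}$ satisfy
\[
\hat U=\begin{pmatrix}u_z/4&\frac{H+1}2\bar\theta e^{u/2}\\
-\bar\theta Qe^{-u/2}&-u_z/4\end{pmatrix},\qquad
\hat V^*=\begin{pmatrix}-u_z/4&-\frac{H-1}2\bar\theta e^{u/2}\\
\bar\theta Qe^{-u/2}&u_z/4\end{pmatrix}.
\]
Therefore
\begin{align*}
(f_\lambda)_z&=\Psi(\hat U+\hat V^*)\Psi^*=\bar\theta e^{u/2}\,\Psi E_{12}\Psi^*,\\
n_z&=\Psi(\hat Ue_1+e_1\hat V^*)\Psi^*
=-H(f_\lambda)_z-2\bar\theta^2Qe^{-u}(f_\lambda)_{\bar z}.
\end{align*}
The matrices $E_{12},E_{21}$ are null and orthogonal to $I$ and $e_1$, and
$\langle E_{12},E_{21}\rangle=\frac12$. So $f_\lambda$ is conformal with metric
$e^u\dd z\dd\bar z$ and unit normal $n$, and \eqref{eq:Weingarten} gives the
first claim.

For the converse, form \eqref{eq:Lax} with the data of $f$. Since
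$H^2-1=4\epsilon/m^2$, we have
\[
V_z-U_{\bar z}+[U,V]=\begin{pmatrix}-\Gamma/2&\lambda e^{-u/2}\,\overline{Q_{\bar z}}\\
\lambda^{-1}e^{-u/2}Q_{\bar z}&\Gamma/2\end{pmatrix},
\]
which vanishes by \eqref{eq:GC}. Integrate $U\dd z+V\dd\bar z$ with
$F(z_*)=I$. From $V=-U^\dagger$ we get $\dd(FF^\dagger)=0$, so $F$ takes values
in $\Lambda_\tau$. Finally, $f$ and $f_{e^{-q/2}}$ have the same data. $\Box$

\section{Potentials}\label{sc:potentials}
\begin{definition}{\rm
A \textit{holomorphic potential} is a twisted, trace free $1$-form
\begin{equation}\label{eq:potential}
\eta=\sum_{j\geq-1}\lambda^j\eta_j\,\dd z,\qquad
\eta_{-1}=\begin{pmatrix}0&a\\b&0\end{pmatrix},
\end{equation}
such that $\lambda\eta$ is holomorphic on $\D\times\C$ and $a$ has no zeros.}
\end{definition}

\subsection{}
We first solve the inhomogeneous Cauchy--Riemann equation with a gain.

\begin{lemma}\label{lem:Cauchy}
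Let $\D$ be the unit disk or $\C$, let $\varphi$ be a smooth real function on
$\D$ such that $\varphi-|z|^2$ is convex, and let $k\geq1$. If $h$ is a
continuous matrix function with $|h|\leq Me^{k\varphi}$, then
\[
S_kh(z)=\frac1\pi\int_{\D}
\frac{e^{2k\varphi_\zeta(\zeta)(z-\zeta)}}{z-\zeta}\,h(\zeta)\,\dd A(\zeta)
\]
is continuous, $(S_kh)_{\bar z}=h$ in the sense of distributions, and
$|S_kh|\leq\sqrt{\pi/k}\,Me^{k\varphi}$.
\end{lemma}
{\bf Proof}.
Put $w=z-\zeta$. By convexity,
\[
\varphi(\zeta)+2\operatorname{Re}\big(\varphi_\zeta(\zeta)w\big)\leq\varphi(z)-|w|^2.
\]
So the integrand is bounded by $Me^{k\varphi(z)}e^{-k|w|^2}/|w|$, and the
estimate follows from
\[
\frac1\pi\int_\C\frac{e^{-k|w|^2}}{|w|}\,\dd A(w)=\sqrt{\pi/k}.
\]
Dominated convergence in the variable $w$ gives continuity. For fixed $\zeta$,
the kernel differs from the fundamental solution $1/\pi(z-\zeta)$ of
$\partial_{\bar z}$ by an entire function of $z$. The bound above lets us
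apply Fubini's theorem against a test function, and this gives
$(S_kh)_{\bar z}=h$. $\Box$

\subsection{}
The next proposition takes the place of the Grauert--Bungart theorem.

\begin{proposition}\label{prop:dbar}
Let $N$ be a smooth off-diagonal matrix function on $\D$. There is a smooth
twisted map $G:\D\times\C\to\mathrm{SL}_2\C$, holomorphic in $\lambda$, such
that
\[
G_{\bar z}=\lambda GN,\qquad G(z,0)=G(z_*,\lambda)=I.
\]
\end{proposition}
{\bf Proof}.
The statement concerns the $1$-form $N\dd\bar z$ and is conformally invariant,
so we may assume that $\D$ is the unit disk or $\C$. Choose $\varphi$ as in
Lemma \ref{lem:Cauchy} with
\[
|N_z|\leq e^\varphi,\qquad 2|N|\leq e^\varphi.
\]
For instance, let $r_1<r_2<\cdots$ be positive and tend to the radius of $\D$,
and take $\varphi=c+|z|^2+\sum_j(|z|/r_j)^{2n_j}$. Here $c\geq0$ is chosen so
large that the inequalities hold for $|z|\leq r_2$, and the integer
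$n_j\geq j$ so large that they hold for $r_{j+1}\leq|z|\leq r_{j+2}$.

Define
\[
X_1=S_1N_z,\qquad X_k=S_k[X_{k-1},N]\quad(k\geq2).
\]
Since $|[X_{k-1},N]|\leq e^\varphi|X_{k-1}|$, Lemma \ref{lem:Cauchy} gives by
induction
\begin{equation}\label{eq:key}
|X_k|\leq\frac{\pi^{k/2}}{\sqrt{k!}}\,e^{k\varphi}.
\end{equation}
Hence $X=\sum_{k\geq1}\lambda^kX_k$ converges locally uniformly on
$\D\times\C$. It is trace free and twisted, and in the sense of distributions
\begin{equation}\label{eq:linear}
X_{\bar z}=\lambda\,(N_z+[X,N]),\qquad X_{\bar\lambda}=0.
\end{equation}
In particular $X_{z\bar z}+X_{\lambda\bar\lambda}=\lambda(N_z+[X,N])_z$. The
right side is of first order in $X$, so $X$ is smooth by interior regularity
for the Laplacian.

The first equation in \eqref{eq:linear} says that $X\dd z+\lambda N\dd\bar z$
is flat. Let $G$ be its integral with $G(z_*,\lambda)=I$. The form vanishes at
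$\lambda=0$, so $G(z,0)=I$. $\Box$

\begin{theorem}[Existence of a holomorphic potential]\label{thm:potential}
Let $F$ be the extended frame which Proposition \ref{prop:Sym} assigns to a
CMC immersion of $\D$. There is a smooth map $B:\D\to\Lambda^+_{>0}$, entire
in $\lambda$, with $B(z_*)=I$, such that $C=FB$ is holomorphic on
$\D\times\C^\times$ and $\eta=C^{-1}\dd C$ is a holomorphic potential.
\end{theorem}
{\bf Proof}.
Put $u_*=u(z_*)$ and $L=\diag(e^{(u-u_*)/4},e^{-(u-u_*)/4})$. This gauge
removes the diagonal of $V$, that is, $(FL)_{\bar z}=\lambda FLN$ with $N$
smooth, off-diagonal and independent of $\lambda$. Take $G$ from Proposition
\ref{prop:dbar} and set $B=LG^{-1}$. Then $B_0=L$, $B(z_*)=I$ and
$C_{\bar z}=0$. The formula $\eta=(B^{-1}UB+B^{-1}B_z)\dd z$ shows that
$\lambda\eta$ extends continuously, hence holomorphically, across $\lambda=0$,
and that
\[
\eta_{-1}=L^{-1}U_{-1}L=\begin{pmatrix}0&e^{u_*/2}/m\\-e^{-u_*/2}Q&0\end{pmatrix}.
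\]
The upper right entry is a nonzero constant. $\Box$

\section{The Iwasawa decomposition}\label{sc:Iwasawa}
\subsection{}
Let $\Pi:\W\to\W_{\geq0}$ be the projection along $\W_{\leq-1}$. For $P\in\W$
the \textit{Toeplitz operator} $T_P$ acts on $\W_{\geq0}$ by $T_PY=\Pi(PY)$.
Directly from the definition,
\begin{equation}\label{eq:product}
T_PT_{P'}=T_{PP'}\qquad\text{if }P\in\W_{\leq0}\text{ or }P'\in\W_{\geq0}.
\end{equation}
We call $P\in\Lambda$ \textit{regular} if the equation
\begin{equation}\label{eq:Toeplitz}
T_PY=I
\end{equation}
has a solution $Y\in\W_{\geq0}$.

\begin{lemma}\label{lem:Toeplitz}
A loop $P\in\Lambda$ is regular if and only if $T_P$ is invertible. In this
case $Y\in\Lambda^+$ and $PY\in\Lambda^-_*$.
\end{lemma}
{\bf Proof}.
If $T_P$ is invertible, then $P$ is regular. Conversely, let $Y$ solve
\eqref{eq:Toeplitz}, so that $Z=PY\in I+\W_{\leq-1}$. In the identity
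$\det Y=\det Z$, the left side has no negative powers of $\lambda$, while the
right side is $1$ plus negative powers. Both sides are therefore $1$. By
\eqref{eq:product}, $T_P=T_ZT_{Y^{-1}}$ has the inverse $T_YT_{Z^{-1}}$. $\Box$

\medskip
We recall the analytic Fredholm theorem \cite{St}. Let $K(t)$ be a holomorphic
family of compact operators on a complex Banach space, with $t$ in a connected
open set $\Omega\subset\C$. If $1-K(t)$ is invertible for one $t$, then it is
invertible off a closed discrete subset of $\Omega$, and its inverse is
meromorphic on $\Omega$.

\begin{lemma}\label{lem:Fredholm}
For $P\in\Lambda$ the operator $K_P=1-T_PT_{P^{-1}}$ is compact, and $P$ is
regular if $1-K_P$ is invertible. If $P:\Omega\to\Lambda$ is holomorphic and
takes the value $I$, then $P(t)$ is regular off a closed discrete subset of
$\Omega$, and the solution $Y(t)$ of \eqref{eq:Toeplitz} is meromorphic on
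$\Omega$.
\end{lemma}
{\bf Proof}.
We have $K_PY=\Pi\big(P\,(1-\Pi)(P^{-1}Y)\big)$. Replacing the first factor $P$
by its Fourier partial sums gives operators of finite rank which converge to
$K_P$ in norm. If $1-K_P$ is invertible, then $Y=T_{P^{-1}}(1-K_P)^{-1}I$
solves \eqref{eq:Toeplitz}. Since $K_I=0$, the last claim follows from the
analytic Fredholm theorem. $\Box$

\subsection{}
Put $\mathcal O=\{g\in\Lambda\mid g^\dagger g\text{ is regular}\}$. By Lemma
\ref{lem:Toeplitz} this set is open, and $Y=T_{g^\dagger g}^{-1}I$ depends real
analytically on $g\in\mathcal O$.

\begin{lemma}\label{lem:path}
If $g(t)\in\Lambda$ is holomorphic near $[0,1]$ and $g(0)=I$, then $g(1)$ is
the limit of loops $g(t_j)\in\mathcal O$ with $t_j\in[0,1]$, $t_j\to1$.
\end{lemma}
{\bf Proof}.
Apply Lemma \ref{lem:Fredholm} to the holomorphic map
$P(t)=g(\bar t)^\dagger g(t)$. It shows that $g(t)\in\mathcal O$ for all but
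finitely many $t\in[0,1]$. $\Box$

\begin{theorem}[Iwasawa decomposition]\label{thm:Iwasawa}
The open set $\mathcal O$ is dense in $\Lambda$. If $0\leq H<1$, the map
\[
\Lambda_\tau\times\{I,\omega_0\}\times\Lambda^+_{>0}\to\mathcal O,\qquad
(\Phi,\delta,B)\mapsto\Phi\delta B,
\]
is a real analytic diffeomorphism. If $H>1$, then $\mathcal O=\Lambda$, and
multiplication $\Lambda_\tau\times\Lambda^+_{>0}\to\Lambda$ is a real analytic
diffeomorphism.
\end{theorem}
{\bf Proof}.
Let $g\in\mathcal O$, $P=g^\dagger g$ and $T_PY=I$. The loop $Y^\dagger(PY)$
lies in $\W_{\leq0}$, has constant term $Y_0^\dagger$, and is fixed by
$\dagger$. Hence it is constant, and
\[
Y^\dagger PY=Y_0^\dagger=Y_0.
\]
Thus $Y_0$ is real and diagonal, with determinant one. There is a unique sign
$s=\pm1$ and a unique positive diagonal matrix $B_0$ with $Y_0=sB_0^{-2}$. Put
\begin{equation}\label{eq:factors}
F=s\,gYB_0,\qquad B=s\,B_0^{-1}Y^{-1}.
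\end{equation}
Then $g=FB$, the loop $B$ lies in $\Lambda^+_{>0}$ with constant term $B_0$,
and $F^\dagger F=B_0Y_0B_0=sI$. The sign is locally constant and both factors
are real analytic in $g$.

Conversely, let $g=FB$ with $F\in\Lambda$, $F^\dagger F=sI$ and
$B\in\Lambda^+_{>0}$. Then $P=sB^\dagger B$, and $Y=sB^{-1}B_0^{-1}$ satisfies
$PY=B^\dagger B_0^{-1}\in I+\W_{\leq-1}$. So $g\in\mathcal O$, this $Y$ is the
unique solution of \eqref{eq:Toeplitz}, and $F,B$ are given by
\eqref{eq:factors}. In view of \eqref{eq:cosets}, this proves that the map for
$H<1$ is a diffeomorphism.

For $H>1$ we have $g^\dagger=g^*$ on $S^1$. Hence $s=1$, and for every
$g\in\Lambda$ the loops $P$ and $P^{-1}$ are pointwise positive definite. If
$T_PY=0$, then $Y^*PY\in\W_{\leq-1}$ has mean zero, which forces $Y=0$. The
same holds for $P^{-1}$. So $1-K_P$ is injective, hence invertible by the
Fredholm alternative, and $\mathcal O=\Lambda$.

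It remains to prove density. Let
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Lambda$.
Replace $c$ by a nearby odd Laurent polynomial without zeros on $S^1$; zeros
are moved off $S^1$ by a substitution $\lambda\mapsto r\lambda$ with $r$ near
$1$. Then divide the first row by the new determinant, which is even and close
to $1$ in norm. This is an arbitrarily small change of $g$ within $\Lambda$,
so we may assume that $1/c$ is holomorphic near $S^1$. Now
\[
g(t)=\begin{pmatrix}1&t(a-1)/c\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\tc&1\end{pmatrix}
\begin{pmatrix}1&t(d-1)/c\\0&1\end{pmatrix}
\]
is a polynomial curve in $\Lambda$ with $g(0)=I$ and $g(1)=g$, and Lemma
\ref{lem:path} applies. $\Box$

\begin{remark}{\rm
The condition $B_0>0$, which is not written in \cite{DIK}, only removes the
ambiguity $\Lambda_\tau\cap\Lambda^+=\mathrm U_1$, the group of constant
diagonal unitary matrices. The cells $\Lambda_\tau\Lambda^+$ and
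$\Lambda_\tau\omega_0\Lambda^+$ are unchanged by it.}
\end{remark}

\subsection{}
Lemma \ref{lem:Fredholm} also completes assertion (A).

\begin{corollary}[Existence of a normalized potential]
Let $F$ be as in Theorem \ref{thm:potential}. Off a discrete subset of $\D$ we
have $F=F_-F_+$ with $F_-\in\Lambda^-_*$ and $F_+\in\Lambda^+$. The factor
$F_-$ is meromorphic on $\D$, and $F_-^{-1}\dd F_-=\lambda^{-1}\xi_{-1}\dd z$
with $\xi_{-1}$ off-diagonal and meromorphic.
\end{corollary}
{\bf Proof}.
Apply Lemma \ref{lem:Fredholm} to $P=C=FB$, and put $F_-=CY$, $F_+=(BY)^{-1}$.
The form $F_-^{-1}\dd F_-=Y^{-1}\eta Y+Y^{-1}\dd Y$ takes values in
$\W_{\leq-1}\cap\W_{\geq-1}$. $\Box$

\section{Generalized Weierstrass type representation}\label{sc:DPW}
\subsection{}
The construction is the same for $0\leq H<1$ and for $H>1$.

\smallskip
\noindent{\bf Step 1:} Choose a holomorphic potential $\eta$ on $\D$, written
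as in \eqref{eq:potential}.

\noindent{\bf Step 2:} Integrate $\dd C=C\eta$ with $C(z_*)=I$.

\noindent{\bf Step 3:} Where $C(z)\in\mathcal O$, solve $T_{C^\dagger C}Y=I$
and write $C=FB$ by \eqref{eq:factors}, with $B_0=\diag(\rho,\rho^{-1})$. Let
$\D_1$ be the set where $F=\Phi\in\Lambda_\tau$, and $\D_2$ the set where
$F=\Phi\omega_0\in\Lambda_\tau\omega_0$.

\noindent{\bf Step 4:} Insert $F=CB^{-1}$ into the Sym formula \eqref{eq:Sym}
at a point $\lambda$ with $|\lambda|=e^{-q/2}$.

\begin{theorem}\label{thm:main}
Let $\D\subset\C$ be a simply connected domain, and let $H\geq0$, $H\neq1$.
\begin{enumerate}
\item For every holomorphic potential, $\D_1$ and $\D_2$ are disjoint open
sets, $z_*\in\D_1$, and $\D_1\cup\D_2$ is dense in $\D$. If $H>1$, then
$\D_1=\D$.
\item There is a real analytic gauge $D:\D\to\mathrm U_1$ such that $FD$ is an
extended frame on $\D_1\cup\D_2$ with data
\begin{equation}\label{eq:data}
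e^{u/2}=m\rho^2|a|,\qquad Q=-m\,ab.
\end{equation}
Step 4 yields conformal immersions of $\D_1$ and $\D_2$ into $\mathbb H^3$ with
constant mean curvature $H$.
\item Up to an isometry of $\mathbb H^3$, every conformal immersion
$\D\to\mathbb H^3$ of constant mean curvature $H$ is obtained in this way, with
$\D_1=\D$ and $\lambda=e^{-q/2}$.
\end{enumerate}
\end{theorem}
{\bf Proof}.
(1) Join $z_*$ to a given point by a real analytic arc $\gamma$ in $\D$, for
instance a segment in a uniformizing coordinate. Lemma \ref{lem:path}, applied
to $C\circ\gamma$, gives density. The rest is Theorem \ref{thm:Iwasawa}.

(2) The map $F=CB^{-1}$ is defined for $0<|\lambda|\leq1$ and holomorphic for
$0<|\lambda|<1$. For all these $\lambda$,
\begin{equation}\label{eq:MC}
F^{-1}\dd F=B\eta B^{-1}-\dd B\,B^{-1}=:U'\dd z+V'\dd\bar z,
\end{equation}
where $U'\in\W_{\geq-1}$ and $V'=-B_{\bar z}B^{-1}\in\W_{\geq0}$.
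Differentiating $F^\dagger F=\pm I$ gives $U'=-V'^\dagger\in\W_{\leq0}$ on both
$\D_1$ and $\D_2$. So $U'$ has only the two coefficients
$U'_{-1}=B_0\eta_{-1}B_0^{-1}$ and $U'_0=-(V'_0)^\dagger$, that is,
\[
U'=\begin{pmatrix}(\log\rho)_z&\lambda^{-1}\rho^2a\\
\lambda^{-1}\rho^{-2}b&-(\log\rho)_z\end{pmatrix}.
\]
Since $\D$ is simply connected, $a$ has a holomorphic logarithm. Put
$\beta=\frac12\operatorname{Im}\log a$ and $D=\diag(e^{i\beta},e^{-i\beta})$.
Passing from $F$ to $FD$ multiplies the upper right entry of $U'$ by $|a|/a$
and the lower left entry by $a/|a|$, and adds $i\beta_z=\frac12(\log|a|)_z$ to
the upper left entry. The result is the matrix $U$ of \eqref{eq:Lax} with the
data \eqref{eq:data}. The $\dd\bar z$-part is $-U^\dagger$, because
$(FD)^\dagger FD=\pm I$. By \eqref{eq:MC} these identities in $\W_{\geq-1}$
hold for all $0<|\lambda|\leq1$, so $FD$ is an extended frame. The gauge $D$
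cancels in \eqref{eq:Sym}, and Proposition \ref{prop:Sym} applies.

(3) Take the extended frame $F$ of the immersion from Proposition
\ref{prop:Sym}, and take $C=FB$ and $\eta$ from Theorem \ref{thm:potential}.
Step 2 returns $C$. Since $F\in\Lambda_\tau$ and $B\in\Lambda^+_{>0}$
everywhere, the uniqueness in Theorem \ref{thm:Iwasawa} shows that Step 3
returns $F$, with $\D_1=\D$. Step 4 then returns the immersion up to an
isometry. $\Box$

\section{An example with $0\leq H<1$}
We redo the umbilical example of \cite[Section 10.1]{DIK}. Let
$\eta=\lambda^{-1}E_{12}\,\dd z$ on $\D=\C$, with $z_*=0$. Then
$C=I+\lambda^{-1}zE_{12}$, and for $|z|\neq1$ equation \eqref{eq:Toeplitz} is
solved by inspection:
\[
C^\dagger C=\begin{pmatrix}1&\lambda^{-1}z\\-\lambda\bar z&1-|z|^2\end{pmatrix},
\qquad
Y=\begin{pmatrix}1-|z|^2&0\\ \lambda\bar z&(1-|z|^2)^{-1}\end{pmatrix}.
\]
The solution is unbounded near the unit circle, so $C(z)\notin\mathcal O$
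there. The sign of $Y_0$ shows that $\D_1=\{|z|<1\}$ and $\D_2=\{|z|>1\}$. By
\eqref{eq:data}, both pieces have $Q=0$ and the metric
$4\cosh^2\!q\,(1-|z|^2)^{-2}\dd z\dd\bar z$, of curvature $H^2-1$. Thus both
cells occur, and the dense set in Theorem \ref{thm:main}\,(1) cannot be
replaced by $\D$.

\end{document}
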